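\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem*{hironaka}{Hironaka's Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\MP}{MP}

\title{Characterizing the Values of Games with Many Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The payoffs of a finite zero-sum game depend polynomially on $n$ parameters, such as the coordinates of a common prior. Which functions of the parameters can be the value of such a game? For $n=1$, they are known to be the continuous piecewise rational functions.

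We answer the question for every $n$. A function $f$ is a value function if and only if it is continuous and, on each of finitely many sets, $f(z)-f(z')$ is the inner product of $z-z'$ with a polynomially bounded kernel of finite rank. Equivalently, $f$ can be built from polynomials using linear combinations, maxima, and a single $2\times2$ game: matching pennies with unequal stakes and a side payment. In particular, every continuous piecewise polynomial function is a value function. This is the assertion of the Pierce--Birkhoff conjecture, with mixed strategies in place of pure ones.

The one-parameter answer does not extend, even under smoothness assumptions. For every $\gamma<1$, there is a rational function of two variables with a $\gamma$-H\"older gradient that is not a value function.
\end{abstract}

\section{Introduction}

\emph{``\dots I thought there was nothing worth publishing until the `minimax theorem' was proved.''}

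\hspace*{\fill} John von Neumann, \emph{Communication on the Borel Notes}

\vspace{3mm}

The minimax theorem assigns a number to every finite zero-sum game. In applications, however, games come in families. Their payoffs depend on prices, on error rates, or on a prior over an unknown state, and the value becomes a function of these parameters.

The leading example is the family of \emph{complete-information} games in which both players hold the same prior $p$ and receive no further signal. This family often governs interactions that are much more complicated. Its value function determines the long-run value of a repeated game with one informed player \citep{AM}. Its values and optimal strategies determine whether a scoring test can single out the better informed of two agents \citep{Bab}. Knowing which functions can occur tells a designer what she can implement, and it tells an observer which data are consistent with the model. This leads to the following question:

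\begin{center}
\emph{Which functions are values of finite games whose payoffs are\\ polynomials in the parameters?}
\end{center}

\citet{ASZ} answered it for a single parameter: the value functions are exactly the continuous piecewise rational functions. This covers priors over two states. It leaves open the case of several parameters, and with it every model with three or more states.

One difficulty with several parameters is gluing. On a line, two pieces of a function meet at a point, and they are easy to combine. In higher dimensions, the pieces meet along singular sets, and it is unclear how one game can switch between them at exactly the right place. The difficulty arises even when every piece is a polynomial:

\begin{center}
\emph{Is every continuous piecewise polynomial function the value of a polynomial game?}
\end{center}

If the players move in turn, a positive answer is precisely the Pierce--Birkhoff conjecture of real algebraic geometry. We show that the answer is positive when they move simultaneously.

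\subsection{Main Results}

We say that $f$ has a \emph{separable slope} on a set if, on that set, $f(z)-f(z')=\langle K(z,z'),z-z'\rangle$, where $K$ is a finite sum of products of a function of $z$ and a function of $z'$, each of polynomial growth. For every number of parameters we prove the following.

\begin{enumerate}
\item A function is a value function if and only if it is continuous and has a separable slope on each of finitely many sets that cover its domain. Moreover, all value functions are generated by one $2\times 2$ game (see Theorem~\ref{theo:main}). The same condition characterizes the values of common-prior games (see Corollary~\ref{cor:prior}).
\item Every continuous function that is glued from finitely many value functions is a value function. In particular, this holds for every continuous piecewise polynomial function (see Corollary~\ref{cor:glue}).
\end{enumerate}

Value functions are piecewise rational and locally Lipschitz, and one might hope that these two properties suffice. They do not.

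\begin{enumerate}
\setcounter{enumi}{2}
\item For every $\gamma<1$, some rational function of two variables has a locally $\gamma$-H\"older gradient and is not a value function (see Theorem~\ref{theo:counter}).
\end{enumerate}

\paragraph{\textbf{A high-level intuition of the proof techniques.}}
The starting point is an idea of \citet{Bab}. His test is a matching game whose stakes depend on the prior. The value of that game is zero for all stakes, yet the optimal strategy reveals the \emph{ratio} of the stakes. He uses this to expose an agent who does not know the stakes. We use it to compute. A side payment attached to one action is collected with the probability of that action, so the ratio reappears in the value (Lemma~\ref{lem:pennies}).

A ratio of small stakes does not depend on how small they are. The game can therefore tell from which direction the parameter approaches a singular set, provided that the amount paid for this information is as small as the distance to that set. In geometric terms, the game performs a blow-up. Resolution of singularities reduces the gluing problem to finitely many blow-ups. The main point of the proof is that these can be arranged so that the amounts we are able to pay never fall below the part of $f$ that remains to be represented.

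\subsection{Related Literature}

The closest work is the one-parameter theorem of \citet{ASZ}, which follows a characterization of the discounted values of Markov decision processes by \citet{LSS}. Piecewise rationality of the value goes back to \citet{SS}. \citet{MZ} observed that the values of common-prior games form a vector lattice, and hence are dense among continuous functions. To our knowledge, no exact description was available for two or more parameters.

The Pierce--Birkhoff conjecture \citep{BP,HI} asserts that every continuous piecewise polynomial function on $\R^n$ is a finite maximum of finite minima of polynomials. \citet{Mahe} proved it for $n\le2$. \citet{Delzell} obtained such a representation for all $n$ with rational functions in place of polynomials. These may have poles, so they do not yield a polynomial game. Our results neither use nor decide the conjecture itself.

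We borrow several methods from this literature. The reduction to pairs of generic points (Lemma~\ref{lem:two}) is a version of the criterion of \citet{Madden}. \citet{AJM} follow two such points through successive blow-ups of a surface, and \citet{LMSS} emphasize the role of connectedness. What we add is the use of mixed strategies to descend from a blow-up, together with an elimination procedure that keeps track of the cost of doing so in every dimension.

The operation $(a,b,c)\mapsto ab/c$, which our $2\times2$ game computes, was studied for singular curves by \citet{Arf}. For one-dimensional rings containing a field, \citet{Lipman} related closure under this operation to a tensor-product condition similar to our separable slopes. Theorem~\ref{theo:main} can be viewed as a real counterpart in arbitrary dimension. Finally, the proof of Lemma~\ref{lem:rep} is a linear version of a realization argument familiar from interpolation theory; see \citep{AgMc}.

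\section{Model}\label{sec:model}

\paragraph{\textbf{Polynomial games.}}
A \emph{polynomial game} is a finite matrix $A(z)$ whose entries are real polynomials in $z=(z_1,\dots,z_n)$. Both players know $z$ and move simultaneously. The row player maximizes, so that
\[
\val A(z)=\max_{\sigma}\min_{\tau}\ \sigma^\top A(z)\tau,
\]
where $\sigma$ and $\tau$ range over mixed strategies. A function $f:\R^n\to\R$ is a \emph{value function} if $f=\val A$ for some polynomial game $A$. Value functions are continuous, because the value of a matrix is Lipschitz in its entries.

\paragraph{\textbf{Common-prior games.}}
Let $\Delta$ be the simplex of priors over $n+1$ states, viewed as a subset of $\R^n$. A \emph{common-prior game} consists of matrices $A^0,\dots,A^n$ of equal dimensions, one for each state. Its value at $p\in\Delta$ is $\val\big(\sum_k p_kA^k\big)$. These are the polynomial games with affine entries, restricted to $\Delta$.

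\paragraph{\textbf{Separable slopes.}}
A function $a$ on a set $T\subset\R^n$ is \emph{moderate} if $|a(z)|\le C(1+|z|)^N$ on $T$ for some constants $C$ and $N$. On a bounded set, moderate simply means bounded.

\begin{definition}\label{def:slope}
A function $f$ has a \emph{separable slope} on $T$ if there are finitely many moderate functions $a_l:T\to\R$ and $b_l:T\to\R^n$ such that
\begin{align}\label{eq:slope}
f(z)-f(z')=\sum_l a_l(z)\,\langle b_l(z'),z-z'\rangle\qquad\text{for all } z,z'\in T.
\end{align}
It has a \emph{piecewise separable slope} if its domain is a finite union of sets on each of which it has a separable slope.
\end{definition}

We assume no regularity of the sets, and nothing beyond moderate growth of the functions $a_l$ and $b_l$.

\begin{remark}\label{rem:rational}
Let $f=F/G$ for polynomials $F$ and $G$, where $G$ has no zero on $T$. The polynomial $F(z)G(z')-F(z')G(z)$ vanishes for $z=z'$, so it lies in the ideal generated by the $z_k-z'_k$. Dividing it by $G(z)G(z')$ gives an identity of the form \eqref{eq:slope}. Hence $f$ has a separable slope on $T$ whenever $1/G$ is moderate on $T$. This is automatic if $T$ is closed and semi-algebraic \citep[Proposition~2.6.2]{BCR}.
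\end{remark}

\paragraph{\textbf{Matching pennies with a side payment.}}
For real numbers $a,b,c$, let
\begin{align}\label{eq:mp}
\MP(a,b,c)=\val\begin{pmatrix}(c-a)+b&-(c-a)+b\\-a&a\end{pmatrix}.
\end{align}
For $b=0$, this is the two-arm scoring game of \citet{Bab}, with stakes $c-a$ and $a$. The number $b$ is a side payment that the row player receives whenever she chooses the top row.

We denote by $\cP$ the smallest vector space of functions on $\R^n$ that contains the polynomials and is closed under the pointwise operations $\max$ and $\MP$.

\section{Results}\label{sec:results}

This section states the results. Section~\ref{sec:intuition} explains the ideas behind them, and Appendix~\ref{ap:proofs} contains the proofs.

\begin{theorem}\label{theo:main}
For every $n$ and every $f:\R^n\to\R$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $f$ is the value function of a polynomial game.
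\item $f$ is continuous and has a piecewise separable slope.
\item $f\in\cP$.
\end{enumerate}
\end{theorem}

For $n=1$, a continuous piecewise rational function is given on finitely many closed intervals by fractions in lowest terms, and continuity prevents their denominators from vanishing there. By Remark~\ref{rem:rational}, Theorem~\ref{theo:main} therefore recovers the construction of \citet{ASZ}. With several parameters, a denominator can vanish in a way that cannot be cancelled. This is sometimes harmless.

\begin{example}\label{ex:cubic}
Let $f(z)=z_1^3/(z_1^2+z_2^2)$, with $f(0)=0$. Put $r=\max\{|z_1|,|z_2|\}$ and $a_i=\MP(|z_i|,|z_i|,r)$. By Lemma~\ref{lem:pennies} below, $a_i=z_i^2/r$ for $z\ne0$, and $f=\MP(a_1,z_1,a_1+a_2)$. Thus $f$ is a value function.
\end{example}

\subsection{Games with a Common Prior}

On the simplex, nothing is lost by requiring the payoffs to be affine.

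\begin{corollary}\label{cor:prior}
A function $f:\Delta\to\R$ is the value of a common-prior game if and only if it is continuous and has a piecewise separable slope.
\end{corollary}

\subsection{Gluing and the Pierce--Birkhoff Conjecture}

Condition (ii) of Theorem~\ref{theo:main} asks for no compatibility between the pieces other than continuity. This has the following consequence.

\begin{corollary}\label{cor:glue}
Let $h_1,\dots,h_m$ be value functions on $\R^n$. If $f$ is continuous and $f(z)\in\{h_1(z),\dots,h_m(z)\}$ for every $z$, then $f$ is a value function. In particular, for every continuous piecewise polynomial function $f$ on $\R^n$, there are finitely many polynomials $A_{ij}$ such that
\[
f(z)=\max_{\sigma}\min_{\tau}\sum_{i,j}\sigma_i\tau_jA_{ij}(z)\qquad\text{for all }z\in\R^n.
\]
\end{corollary}

The Pierce--Birkhoff conjecture is the same formula with $\sigma$ and $\tau$ restricted to pure strategies.

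\subsection{Rationality and Smoothness Do Not Suffice}

Definition~\ref{def:slope} asks for one kernel with two properties. A rational function has a kernel of finite rank away from its poles. A function with a moderate gradient has a moderate kernel. For $n=1$ the kernel is unique off the diagonal, so these are the same kernel. For $n\ge2$ there may be no kernel that has both properties.

\begin{theorem}\label{theo:counter}
For an integer $m\ge3$, let
\[
f_m(z_1,z_2)=\frac{z_1^3\,z_2^{2m-1}}{z_1^{2m+2}+z_2^{2m}},\qquad f_m(0,0)=0.
\]
The function $f_m$ is continuously differentiable on $\R^2$, and its gradient is locally H\"older with exponent $\frac{m-2}{m+1}$. However, there is no $\epsilon>0$ for which $f_m$ agrees with a value function on $(0,\epsilon)^2$.
\end{theorem}

In particular, the one-parameter characterization already fails for common-prior games with three states.

\section{Intuition Behind the Proofs}\label{sec:intuition}

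We first record what the game \eqref{eq:mp} computes.

\begin{lemma}\label{lem:pennies}
If $c>0$, $0\le a\le c$, and $|b|\le c$, then $\MP(a,b,c)=ab/c$.
\end{lemma}

\begin{proof}
The row strategy $(\frac ac,1-\frac ac)$ yields $ab/c$ against both columns. The column strategy $(\frac12-\frac b{2c},\frac12+\frac b{2c})$ yields $ab/c$ against both rows.
\end{proof}

The row strategy in this proof does not depend on $b$. It is the strategy that reveals the stakes in the game without a side payment.

Games can be plugged into one another. The next lemma is standard, and it gives the implication (iii)$\Rightarrow$(i) of Theorem~\ref{theo:main}.

\begin{lemma}\label{lem:sub}
Value functions form a vector space. If every entry of a matrix $B(z)$ is a value function, then so is $\val B(z)$. Both statements remain true if only games with affine entries are allowed.
\end{lemma}

The implication (i)$\Rightarrow$(ii) comes from letting each player use a strategy that is optimal at a different parameter.

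\begin{lemma}\label{lem:support}
Let $f=\val A$. Suppose that $(\sigma,\tau)$ are optimal strategies in $A(z)$, that $(\sigma',\tau')$ are optimal strategies in $A(z')$, and that the two pairs have the same supports. Then
\begin{align}\label{eq:cross}
f(z)-f(z')=\sigma^\top\big(A(z)-A(z')\big)\tau'.
\end{align}
Consequently, every value function has a piecewise separable slope.
\end{lemma}

\begin{proof}
In $A(z)$, every column in the support of $\tau$ yields $f(z)$ against $\sigma$. Since $\tau'$ has the same support, $\sigma^\top A(z)\tau'=f(z)$. Symmetrically, $\sigma^\top A(z')\tau'=f(z')$. This proves \eqref{eq:cross}.

Now select optimal strategies $\sigma(z),\tau(z)$ for every $z$, and partition $\R^n$ according to their supports. Write $A(z)-A(z')=\sum_k(z_k-z'_k)A_k(z,z')$ with polynomial matrices $A_k$. On each part, \eqref{eq:cross} takes the form \eqref{eq:slope}.
\end{proof}

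The substance of Theorem~\ref{theo:main} is the implication (ii)$\Rightarrow$(iii). Two reductions prepare for it. The first replaces slopes by matrices. We number rows and columns starting from $0$, and $e_0$ denotes the corresponding unit vector.

\begin{definition}
A matrix of functions $M$ \emph{represents} a function $\varphi$ on $T$ if there are bounded vector-valued functions $\xi,\eta$ on $T$, with $\xi_0=\eta_0=1$, such that
\[
M(z)\eta(z)=\varphi(z)e_0\quad\text{and}\quad\xi(z)^\top M(z)=\varphi(z)e_0^\top\qquad\text{for all }z\in T.
\]
\end{definition}

One can think of $\xi$ and $\eta$ as equalizing strategies that may have negative weights.

\begin{lemma}\label{lem:rep}
If $f$ has a separable slope on a nonempty set $T$, then some polynomial matrix represents $f$ on $T$.
\end{lemma}

The second reduction shows that it is enough to approximate $f$ at two idealized points at a time. An ultrafilter $\alpha$ on $\R^n$ is \emph{generic} if it contains the set $\{F\ne0\}$ for every nonzero polynomial $F$. A statement holds \emph{along $\alpha$} if the set of points at which it holds belongs to $\alpha$. Along a generic ultrafilter, every nonzero rational function is defined and has a constant sign, and every bounded function has a limit.

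\begin{definition}
An ordered pair $(\alpha,\beta)$ of generic ultrafilters is \emph{matched} for $f$ if some $h\in\cP$ satisfies $h\ge f$ along $\alpha$ and $h\le f$ along $\beta$.
\end{definition}

\begin{lemma}\label{lem:two}
If $f$ is continuous and every pair is matched for $f$, then $f\in\cP$.
\end{lemma}

Lemmas~\ref{lem:sub}, \ref{lem:rep}, and~\ref{lem:two} are proved in Appendix~\ref{ap:missing}.

\paragraph{\textbf{Proof Idea of Theorem~\ref{theo:main}.}}
Fix a pair $(\alpha,\beta)$. We maintain a decomposition $f=g+c\varphi$, where $g$ has already been constructed and $c>0$ is the current \emph{stake}. By Lemma~\ref{lem:pennies}, we are able to construct $c$ times any regular function of the current coordinates. The remainder $\varphi$ is represented, piece by piece, by finitely many matrices.

Suppose that all entries of these matrices vanish on a smooth set $\{u=0\}$, where $u=(u_1,\dots,u_s)$. Then $|\varphi|\le C\|u\|$. If $\alpha$ and $\beta$ approach this set from different directions, a steep linear form $\ell$ tells them apart, and $g+c\,\ell(u)$ matches the pair. If they approach it from the same direction, we pass to the ratios $u_j/u_i$ as new coordinates. The stake shrinks by the factor $|u_i|$. But the matrices are divisible by the same factor, so the remainder stays within reach.

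Hironaka's theorem guarantees that, after finitely many such steps, some entry no longer vanishes. We then either eliminate a row by pivoting or discard a piece. Continuity of $f$ excludes the only other possibility, namely that two pieces prescribe different limits for $\varphi$. Since there are finitely many rows, the process ends.

\paragraph{\textbf{Proof Idea of Theorem~\ref{theo:counter}.}}
Along the curves $(t^m,at^{m+1})$, a polynomial game has optimal strategies that are rational in $t$. Two of these curves must use the same supports, so \eqref{eq:cross} applies to them. The resulting identity extends to complex values of the curve parameters. Evaluating it where their ratio is an $m$th root of unity gives $m$ linear conditions on only $m-1$ Taylor coefficients of the kernel. For $f_m$, these conditions are inconsistent.

\section{Discussion}

\subsection{Crucial Aspects of the Characterization}

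\paragraph{\textbf{Finitely many actions.}} The finite rank in Definition~\ref{def:slope} reflects the finiteness of the game. Without it, every Lipschitz function $f$ on $\Delta$ is a value. Let the row player name a prior $p'$ and the column player a prior $p''$. At the true prior $p$, let the payoff be
\[
f(p'')+\big(f(p')-f(p'')\big)\frac{\langle p-p'',p'-p''\rangle}{|p'-p''|^2},
\]
or $f(p'')$ if $p'=p''$. This payoff is bounded and affine in $p$, and either player secures $f(p)$ by naming $p$.

\paragraph{\textbf{Simultaneous moves.}} If the column player observes the row, the value is $\max_i\min_jA_{ij}(z)$, which is piecewise polynomial. The function of Example~\ref{ex:cubic} is then unattainable. More importantly for gluing, the quotient in Lemma~\ref{lem:pennies} is unavailable, and our proof uses such quotients even when $f$ is piecewise polynomial. This is why the argument does not yield the Pierce--Birkhoff conjecture.

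\subsection{Future Directions}

The H\"older exponents in Theorem~\ref{theo:counter} approach $1$ without reaching it. We do not know whether every piecewise rational function on $\Delta$ with a Lipschitz gradient is the value of a common-prior game.

Our proof uses compactness and resolution of singularities, and it gives no bound on the number of actions. It would be useful to have such a bound for piecewise polynomial functions of a given degree, and to know whether the condition of Theorem~\ref{theo:main} can be decided by an algorithm.

\appendix

\section{Proofs of the Results in Section \ref{sec:results}}\label{ap:proofs}

\subsection{Proof of Theorem \ref{theo:main}}

Lemma~\ref{lem:sub} gives (iii)$\Rightarrow$(i), and Lemma~\ref{lem:support} gives (i)$\Rightarrow$(ii). Assume now that $f$ satisfies (ii). By Lemma~\ref{lem:two}, it suffices to fix generic ultrafilters $\alpha,\beta$ and show that the pair is matched. We write ``along both'' for ``along $\alpha$ and along $\beta$''. The norm $\|\cdot\|$ is the maximum norm.

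The only deep result we use is the principalization theorem of \citet{Hir}, in the form of order reduction for an ideal marked with the number $1$; see \citep[Theorem~3.69]{Kol} and \citep{Wlo}.

\begin{hironaka}
Let $X_0$ be a smooth irreducible variety over a field of characteristic zero, $E_0$ a simple normal crossing divisor on it, and $\fa_0$ a nonzero ideal sheaf. There is a finite sequence of blow-ups $X_r\to\dots\to X_0$, with smooth centers $Z_j\subset X_j$ and exceptional divisors $F_{j+1}\subset X_{j+1}$, such that:
\begin{itemize}
\item $Z_j$ has simple normal crossings with $E_j$, and $\fa_j$ vanishes on $Z_j$;
\item $E_{j+1}$, the union of $F_{j+1}$ and the preimage of $E_j$, is a simple normal crossing divisor;
\item $\fa_{j+1}$ is obtained by pulling back $\fa_j$ and dividing it once by the ideal of $F_{j+1}$;
\item $\fa_r$ is the unit ideal.
\end{itemize}
A center may have codimension one, in which case $X_{j+1}=X_j$ and $F_{j+1}=Z_j$.
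\end{hironaka}

Here, $Z$ has simple normal crossings with $E$ if at every point of $Z$ there are regular parameters $u_1,\dots,u_n$ such that, locally, $Z=\{u_1=\dots=u_s=0\}$ and each component of $E$ through the point is one of the hypersurfaces $\{u_j=0\}$.

\paragraph{\textbf{Step 1: Computing along the pair.}}
Let $W$ be the set of rational functions $w\in\R(z)$ for which some $h\in\cP$ satisfies $h=w$ along both. It is a vector space that contains the polynomials.

\begin{lemma}\label{lem:ring}
Let $c\in W$ be positive along both. Let $w=(w_1,\dots,w_m)$ be rational functions with $cw_j\in W$, and suppose that $w$ converges to the same point $w^*\in\R^m$ along $\alpha$ and along $\beta$. Then $cF(w)/G(w)\in W$ for all polynomials $F,G$ with $G(w^*)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $a,b,d\in W$ and that, along both, $d>0$ and $|a|,|b|\le Ld$ for a constant $L>0$. By Lemma~\ref{lem:pennies}, along both,
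\[
\frac{ab}{d}=2L\cdot\MP\Big(\frac{a+Ld}{2},\,b,\,Ld\Big)-Lb.
\]
Hence $ab/d\in W$. Applying this repeatedly with $d=c$ shows that $c$ times any monomial in $w$ belongs to $W$. Thus $cF(w),cG(w)\in W$. We may assume that $G(w^*)>0$, and one more application, with $a=cF(w)$, $b=c$, and $d=cG(w)$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $g\in W$, let $c$ be a rational function that is positive along both, and let $u=(u_1,\dots,u_s)$ be nonzero rational functions with $cu_j\in W$. Suppose that $|f-g|\le Cc\|u\|$ along both, for a constant $C$. If $u/\|u\|$ has different limits along $\alpha$ and along $\beta$, then the pair is matched.
\end{lemma}

\begin{proof}
The two limits $\theta_\alpha,\theta_\beta$ are distinct unit vectors, so they are either opposite or linearly independent. In both cases, there is a linear form $\ell$ with $\ell(\theta_\alpha)>C$ and $\ell(\theta_\beta)<-C$. The function $g+c\,\ell(u)$ belongs to $W$. It is at least $f$ along $\alpha$ and at most $f$ along $\beta$.
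\end{proof}

\paragraph{\textbf{Step 2: Configurations.}}
A \emph{configuration} consists of the data (C1)--(C4) below.

\begin{enumerate}[label=(C\arabic*)]
\item A smooth irreducible variety $X$ over $\R$, a simple normal crossing divisor $E$ on $X$, and a morphism $X\to\mathbb{P}^n$ that maps $X\setminus E$ isomorphically onto an open subset of affine $n$-space.
\end{enumerate}

We identify the real points of $X\setminus E$ with points of $\R^n$, and rational functions on $X$ with elements of $\R(z)$. The set of these points belongs to every generic ultrafilter, so we may regard $\alpha$ and $\beta$ as ultrafilters on the manifold $X(\R)$.

\begin{enumerate}[label=(C\arabic*),start=2]
\item A point $x\in X(\R)$ to which both $\alpha$ and $\beta$ converge in the Euclidean topology. For each component of $E$ through $x$, its local equation has the same sign along $\alpha$ as along $\beta$.
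\end{enumerate}

Let $\cO$ be the local ring of $X$ at $x$. The local equations in (C2) extend to a system of coordinates on $X(\R)$ near $x$. Let $\Omega$ be the part of a small coordinate box around $x$ on which these equations have the strict signs that they have along $\alpha$. The set $\Omega$ is connected, is contained in $\R^n$, has $x$ in its closure, and belongs to both $\alpha$ and $\beta$. These properties persist when the box shrinks. Every statement about $\Omega$ below is meant for a sufficiently small box.

\begin{enumerate}[label=(C\arabic*),start=3]
\item Rational functions $g$ and $c$, defined throughout $\Omega$, such that $c>0$ on $\Omega$, $g\in W$, and $c\,\cO\subset W$.
\item Finitely many sets $T_1,T_2,\dots$ that cover $\Omega$, and matrices $M_1,M_2,\dots$ with entries in $\cO$, such that $M_k$ represents $\varphi=(f-g)/c$ on $T_k\cap\Omega$.
\end{enumerate}

The function $\varphi$ is continuous on $\Omega$. The \emph{size} of a configuration is the total number of rows of its matrices.

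\begin{lemma}\label{lem:start}
Either the pair is matched or a configuration exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rep}, $\R^n$ is covered by finitely many sets $T_k$, each with a polynomial matrix $N_k$ that represents $f$ on it. Let $d$ bound the degrees of all entries. Put $u=(u_0,\dots,u_n)=(1,z_1,\dots,z_n)$ and $c_0=(\sum_ju_j^2)^d$. On $T_k$, the function $f$ is a combination of entries of $N_k$ with bounded coefficients. Hence $|f|\le Cc_0\|u\|$ everywhere.

By Lemma~\ref{lem:sep} with $g=0$, we may assume that $u/\|u\|$ has the same limit $\theta$ along both. Choose $i$ with $\theta_i=\pm1$. Let $X=\mathbb{P}^n$, let $E$ be the hyperplane at infinity, and let $x$ be the point with homogeneous coordinates $\theta$. The functions $w_j=u_j/u_i$, $j\ne i$, are affine coordinates near $x$, and they have the same limits along both. If $x\in E$, then $E$ has the local equation $w_0=1/u_i$, whose sign along both is that of $\theta_i$. This gives (C1) and (C2).

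Put $g=0$ and $c=\theta_ic_0u_i$, which is positive on $\Omega$. The functions $c$ and $cw_j$ are polynomials, so Lemma~\ref{lem:ring} gives $c\,\cO\subset W$. Finally, put $M_k=N_k/c$. An entry of $N_k$ can be written as a form of degree $2d+1$ in $u$. The corresponding entry of $M_k$ is therefore a polynomial in $w$ divided by $(1+\sum_{j\ne i}w_j^2)^d$, and it belongs to $\cO$.
\end{proof}

\paragraph{\textbf{Step 3: Elimination.}}
We call the entry in row $0$ and column $0$ the \emph{corner} of a matrix. A configuration is \emph{reduced} if all entries of all its matrices vanish at $x$ and the corner of $M_1$ is identically zero.

\begin{lemma}\label{lem:reduce}
Every configuration can be replaced by a reduced configuration of no greater size. The size strictly decreases if, in the original configuration, the corner of $M_1$ is identically zero and some entry of some $M_k$ does not vanish at $x$.
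\end{lemma}

\begin{proof}
We apply two operations for as long as possible. Each of them decreases the size.

\emph{Discarding.} If $x$ is not in the closure of $T_k\cap\Omega$, we shrink $\Omega$ so that it misses $T_k$, and we remove $(T_k,M_k)$. At least one set always remains.

\emph{Pivoting.} Suppose that $M=M_k$ has an entry $M_{ij}$, with $i,j\ge1$, that does not vanish at $x$. We replace $M$ by the matrix
\[
M'_{ab}=M_{ab}-\frac{M_{aj}M_{ib}}{M_{ij}},\qquad a\ne i,\ b\ne j,
\]
whose entries lie in $\cO$. The same expression is zero for $b=j$, and $(M\eta)_i=0$. Hence $\sum_{b\ne j}M'_{ab}\eta_b=(M\eta)_a$ for every $a\ne i$. The computation for $\xi$ is symmetric. Thus $M'$ represents $\varphi$, by means of $\xi$ and $\eta$ with one coordinate deleted from each.

Suppose now that neither operation applies, and let $M=M_k$. All entries $M_{ij}$ with $i,j\ge1$ vanish at $x$. On $T_k\cap\Omega$ we have
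\[
M_{i0}=-\sum_{j\ge1}M_{ij}\eta_j\quad(i\ge1),\qquad
M_{0j}=-\sum_{i\ge1}\xi_iM_{ij}\quad(j\ge1),\qquad
\varphi=M_{00}+\sum_{j\ge1}M_{0j}\eta_j.
\]
Let the point tend to $x$ within $T_k\cap\Omega$. Since $\xi$ and $\eta$ are bounded, all entries of $M$ other than the corner vanish at $x$, and $\varphi$ tends to $\lambda_k=(M_k)_{00}(x)$.

We claim that all the numbers $\lambda_k$ are equal. Surround their distinct values by disjoint open intervals. If $\Omega$ is small enough, $\varphi(\Omega)$ is contained in the union of these intervals and meets each of them. But $\varphi(\Omega)$ is connected, so there is only one interval.

Let $\mu\in\cO$ be the corner of the first remaining matrix. Replace $g$ by $g+c\mu\in W$, and subtract $\mu$ from the corner of every matrix. The new matrices represent the new remainder $\varphi-\mu$, because $\xi_0=\eta_0=1$. The resulting configuration is reduced.

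For the last assertion, suppose that the size did not decrease, so that no operation was applied. The argument above then applies to the original matrices. It shows that every entry other than a corner vanishes at $x$, and that every corner takes the value $\lambda_1=0$ at $x$. This contradicts the hypothesis.
\end{proof}

\paragraph{\textbf{Step 4: Blowing up.}}

\begin{lemma}\label{lem:blow}
Consider a configuration and a smooth closed subvariety $Z\subsetneq X$ through $x$ that has simple normal crossings with $E$. Suppose that all entries of all the $M_k$ lie in the ideal of $Z$ in $\cO$. Let $X'$ be the blow-up of $X$ along $Z$, and let $E'$ be the union of the exceptional divisor and the preimage of $E$. Then either the pair is matched, or there is a configuration on $(X',E')$ with the same sets $T_k$ and with matrices $M_k/e$. Here $e$ is a local equation of the exceptional divisor at the new point, which lies above $x$.
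\end{lemma}

\begin{proof}
Choose regular parameters $u_1,\dots,u_n$ at $x$ that are adapted to $Z$ and $E$, and put $u=(u_1,\dots,u_s)$, so that $Z=\{u=0\}$ near $x$. Every entry of every $M_k$ is $O(\|u\|)$ near $x$. On $T_k\cap\Omega$ we have $\varphi=(M_k\eta)_0$ with $\eta$ bounded. Hence $|f-g|\le Cc\|u\|$ on $\Omega$. Also, $cu_j\in c\,\cO\subset W$. By Lemma~\ref{lem:sep}, we may assume that $u/\|u\|$ has the same limit $\theta$ along both.

Choose $i\le s$ with $\theta_i=\pm1$, and put $e=\theta_iu_i$. This function is positive along both. Consider the chart of $X'$ obtained by adjoining the ratios $u_j/u_i$, $j\le s$, to the regular functions near $x$. These ratios have the same finite limits along both. Therefore $\alpha$ and $\beta$ converge to the same real point $x'$ of this chart, and $x'$ lies above $x$. Let $\cO'$ be its local ring. We verify (C1)--(C4).

Condition (C1) holds because $X'\setminus E'$ is isomorphic to $X\setminus(E\cup Z)$.

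The components of $E'$ through $x'$ are the exceptional divisor, with equation $e$, and strict transforms of components $\{u_j=0\}$ of $E$. The latter have the equation $u_j/u_i$ if $j\le s$, and $u_j$ if $j>s$. Each of these functions has the same sign along $\alpha$ as along $\beta$. This gives (C2).

Let $\Omega'$ be the corresponding set at $x'$. It is connected, it belongs to $\alpha$, and the local equations of $E$ do not vanish on it. They therefore keep on $\Omega'$ the signs that they have along $\alpha$. Hence $\Omega'\subset\Omega$ when $\Omega'$ is small enough. Moreover, $e>0$ on $\Omega'$.

Put $g'=g$ and $c'=ce$. For every $w\in\cO$ we have $c'w\in c\,\cO\subset W$. For $j\le s$ we have $c'u_j/u_i=\theta_icu_j\in W$. Every element of $\cO'$ is a quotient of two polynomials in these ratios and in finitely many elements of $\cO$, with a denominator that does not vanish at $x'$. By Lemma~\ref{lem:ring}, $c'\cO'\subset W$. This gives (C3).

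Finally, the entries of $M_k$ lie in $(u_1,\dots,u_s)\cO'=e\,\cO'$. Thus $M_k/e$ has entries in $\cO'$, and it represents $\varphi/e=(f-g')/c'$ on $T_k\cap\Omega'$ by means of the same $\xi$ and $\eta$. This gives (C4).
\end{proof}

\paragraph{\textbf{Step 5: Conclusion.}}
Suppose, for contradiction, that the pair is not matched. By Lemmas~\ref{lem:start} and~\ref{lem:reduce}, there is a reduced configuration whose size is minimal among all configurations.

If all its matrices are identically zero, then $\varphi=0$ on $\Omega$. In that case $f=g\in W$ along both, and the pair is matched. So the entries generate a nonzero ideal. Replace $X$ by a Zariski neighborhood of $x$ on which all entries are regular, and apply Hironaka's theorem to $E$ and to this ideal.

We follow the resulting sequence of blow-ups. At stage $j$, we maintain a configuration on $(X_j,E_j)$ whose entries generate $\fa_j$ at the current point. If the center $Z_j$ misses that point, nothing changes near it. Otherwise, the entries lie in the ideal of $Z_j$, and Lemma~\ref{lem:blow} provides a configuration on $(X_{j+1},E_{j+1})$ whose entries generate $\fa_{j+1}$ at the new point. Throughout, the size is unchanged and the corner of $M_1$ remains identically zero.

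At the last stage, the entries generate the unit ideal, so one of them does not vanish at the current point. Lemma~\ref{lem:reduce} now yields a configuration of strictly smaller size, which is a contradiction. Hence every pair is matched, and $f\in\cP$ by Lemma~\ref{lem:two}. \qed

\subsection{Proof of Corollary \ref{cor:prior}}

Necessity follows from Lemma~\ref{lem:support}. For sufficiency, let $r:\R^n\to\Delta$ be the nearest-point projection, which is continuous and piecewise affine. Let $S$ be a set on which $r$ is affine, with linear part $L$, and let $f$ satisfy \eqref{eq:slope} on $T\subset\Delta$. For $z,z'\in S\cap r^{-1}(T)$,
\[
f(r(z))-f(r(z'))=\sum_la_l(r(z))\,\langle L^\top b_l(r(z')),z-z'\rangle.
\]
Thus $f\circ r$ satisfies (ii), and by Theorem~\ref{theo:main} it is the value of a polynomial game $B$.

If $h$ is the value of a common-prior game and $|h|\le1$ on $\Delta$, then so is $p_kh=\MP(p_k,h,1)$, by Lemmas~\ref{lem:pennies} and~\ref{lem:sub}. By induction, every monomial, and hence every entry of $B$, is the value of a common-prior game on $\Delta$. By Lemma~\ref{lem:sub}, so is $\val B$, which equals $f$ on $\Delta$. \qed

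\subsection{Proof of Corollary \ref{cor:glue}}

By Lemma~\ref{lem:support}, each $h_i$ has a separable slope on each of finitely many sets $T$ that cover $\R^n$. Then $f$ has a separable slope on each of the sets $T\cap\{f=h_i\}$, and these cover $\R^n$. Hence Theorem~\ref{theo:main} applies. The second statement follows because a polynomial is the value of a $1\times1$ game. \qed

\subsection{Proof of Theorem \ref{theo:counter}}

\paragraph{\textbf{Regularity.}}
The function $f_m$ is smooth away from the origin, and
\[
f_m(t^mz_1,t^{m+1}z_2)=t^{2m-1}f_m(z_1,z_2)\qquad\text{for }t>0.
\]
Put $\rho(z)=\max\{|z_1|^{1/m},|z_2|^{1/(m+1)}\}$. Differentiating this identity and using the compactness of $\{\rho=1\}$, we obtain, for $0<\rho\le1$,
\[
|f_m|\le C\rho^{2m-1},\qquad|\nabla f_m|\le C\rho^{m-2},\qquad|\nabla^2f_m|\le C\rho^{-3}.
\]
Since $m\ge3$, the function is continuously differentiable, with zero gradient at the origin.

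Let $z\ne z'$ satisfy $\rho(z')\le\rho(z)=\rho\le1$, and put $\delta=|z-z'|$. If $\delta\ge\rho^{m+1}/2$, then
\[
|\nabla f_m(z)-\nabla f_m(z')|\le2C\rho^{m-2}\le C'\delta^{\frac{m-2}{m+1}}.
\]
Otherwise, $\rho(\cdot)$ stays between $\rho/2$ and $\rho$ on the segment from $z$ to $z'$, and the difference is at most $8C\delta\rho^{-3}\le C'\delta^{\frac{m-2}{m+1}}$. This proves the H\"older estimate.

\paragraph{\textbf{The obstruction.}}
Suppose that $f_m=\val A$ on $(0,\epsilon)^2$ for a polynomial game $A$. For $a\in(0,1)$, consider the curve $z_a(t)=(t^m,at^{m+1})$. For $t>0$,
\[
f_m(z_a(t))=t^{2m-1}\psi(a),\qquad\text{where }\ \psi(a)=\frac{a^{2m-1}}{1+a^{2m}}.
\]
The minimax theorem holds over every ordered field, and in particular over $\R(t)$ with $t$ a positive infinitesimal. Hence there are vectors of rational functions $\sigma_a(t),\tau_a(t)$ that are optimal in $A(z_a(t))$ for all small $t>0$. Their supports are constant for small $t>0$. They are bounded, so they have no pole at $t=0$.

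There are finitely many pairs of supports. Hence two distinct numbers $a,b\in(0,1)$ share the same pair. Apply \eqref{eq:cross} to $z_a(t)$ and $z_b(s)$, and expand $A(z)-A(z')$ as in the proof of Lemma~\ref{lem:support}. For all small $t,s>0$, we obtain
\[
t^{2m-1}\psi(a)-s^{2m-1}\psi(b)=P(t,s)\,(t^m-s^m)+Q(t,s)\,(at^{m+1}-bs^{m+1}),
\]
where $P$ and $Q$ are rational functions that are regular at the origin. The identity therefore holds for all complex $(t,s)$ near the origin. Substituting $s=\zeta t$, where $\zeta^m=1$, gives
\[
Q(t,\zeta t)=t^{m-2}\,\frac{\psi(a)-\zeta^{-1}\psi(b)}{a-\zeta b}.
\]
By the Taylor expansion of $Q$, the coefficient of $t^{m-2}$ on the left is $q(\zeta)$, where $q$ is a polynomial of degree at most $m-2$ that does not depend on the root $\zeta$. Since $\sum_\zeta\zeta^k=0$ for $1\le k\le m-1$, we have $\sum_\zeta\zeta q(\zeta)=0$. On the other hand,
\[
\frac1{a-\zeta b}=\frac{1}{a^m-b^m}\sum_{k=0}^{m-1}a^{m-1-k}b^k\zeta^k.
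\]
It follows that
\[
0=\sum_{\zeta^m=1}\frac{\zeta\psi(a)-\psi(b)}{a-\zeta b}=\frac{m\,\big(\psi(a)b^{m-1}-\psi(b)a^{m-1}\big)}{a^m-b^m}.
\]
Thus $\psi(a)/a^{m-1}=\psi(b)/b^{m-1}$. But $\psi(a)/a^{m-1}=a^m/(1+a^{2m})$ is strictly increasing on $(0,1)$, which contradicts $a\ne b$. \qed

\section{Missing Proofs in Section \ref{sec:intuition}}\label{ap:missing}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Multiplying a game by a nonnegative constant multiplies its value by that constant, and $\val(-A^\top)=-\val A$. The sum of two values is the value of the game in which both games are played at once and their payoffs are added.

Let $B_{ij}=\val A^{ij}$, and consider the following game. The row player chooses an index $i$ and, for every $j$, a row of $A^{ij}$. The column player chooses an index $j$ and, for every $i$, a column of $A^{ij}$. The payoff is the entry of $A^{ij}$ that they have selected, where $i$ and $j$ are the two chosen indices. The row player guarantees $\val B$ by drawing $i$ from an optimal strategy of $B$ and then drawing each row from an optimal strategy of the corresponding $A^{ij}$. The column player can do the same, so the value of this game is $\val B$. All of these constructions preserve polynomial entries, and they also preserve affine entries.
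\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Consider the space of functions on $T$ spanned by $1$ and the $a_l$ in \eqref{eq:slope}, and let $\xi=(\xi_0,\xi_1,\dots)$ be a basis of it with $\xi_0=1$. Similarly, let $\eta=(\eta_0,\eta_1,\dots)$, with $\eta_0=1$, be a basis of the space spanned by $1$ and the coordinates of the $b_l$. All of these functions are moderate. There is a matrix $B(z)$, linear in $z$, such that \eqref{eq:slope} reads $f(z)-f(z')=\xi(z)^\top(B(z)-B(z'))\eta(z')$. We can therefore define
\[
H(z,z')=\xi(z)^\top B(z)\eta(z')-f(z)=\xi(z)^\top B(z')\eta(z')-f(z').
\]
By the first expression, $H(z,z')=\sum_jh_j(z)\eta_j(z')$ for some functions $h_j$. Since the $\eta_j$ are linearly independent, each $h_j$ is a linear combination of finitely many functions $H(\cdot,z')$. By the second expression, these lie in the span of $\xi$. Hence $H(z,z')=\xi(z)^\top D\eta(z')$ for a constant matrix $D$.

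Put $N(z)=B(z)-D$. For all $z,z'\in T$,
\[
\xi(z)^\top N(z)\eta(z')=f(z)\,e_0^\top\eta(z')\quad\text{and}\quad\xi(z)^\top N(z')\eta(z')=f(z')\,\xi(z)^\top e_0.
\]
Linear independence gives $\xi^\top N=fe_0^\top$ and $N\eta=fe_0$ on $T$.

It remains to make $\xi$ and $\eta$ bounded. Choose a power $\omega$ of $1+|z|^2$ such that $\xi/\omega$ and $\eta/\omega$ are bounded on $T$. Multiply every row of $N$ other than row $0$, and every column other than column $0$, by $\omega$. Divide the corresponding coordinates of $\xi$ and $\eta$ by $\omega$. Both identities are preserved, so the new polynomial matrix represents $f$ on $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Call a set \emph{large} if it contains $\{F\ne0\}$ for some nonzero polynomial $F$. Large sets are dense, and they are closed under finite intersections.

Suppose that a family of sets has a member in every generic ultrafilter. Then finitely many of its members have a large union. Indeed, otherwise the complements of its members, together with the large sets, would have the finite intersection property. An ultrafilter containing all of them would be generic and would contain no member of the family.

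For each pair, let $h_{\alpha\beta}\in\cP$ be a function that matches it. Fix $\alpha$, and apply the preceding observation to the sets $\{h_{\alpha\beta}\le f\}$. We obtain a minimum $h_\alpha\in\cP$ of finitely many functions $h_{\alpha\beta}$ such that $h_\alpha\le f$ on a large set. By continuity, $h_\alpha\le f$ everywhere. Moreover, $h_\alpha\ge f$ along $\alpha$.

Now apply the observation to the sets $\{h_\alpha\ge f\}$. The maximum of finitely many functions $h_\alpha$ equals $f$ on a large set, and hence everywhere. Thus $f\in\cP$.
\end{proof}

\end{document}
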